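# Toric fiber products of arbitrary codimension: explicit Gröbner bases and sharp degree bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivant described generators and Gröbner bases of a toric fiber product when the grading vectors are linearly independent. We extend his theorem to arbitrary gradings and any number of factors. The factors range over a class containing every ideal covered by his theorem, every binomial ideal, and further non-binomial ideals. We bound the degrees of the additional generators explicitly, independently of the number of factors and of variables, and the bound is sharp up to a polynomial factor. As a consequence, hierarchical models with bounded tree-depth and bounded state spaces have bounded Markov degree. In contrast, binary models of planar graphs of treewidth three can have exponential Markov degree.

## 1. Introduction

### 1.1 Setting

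Let $K$ be a field. Let $A$ be an integer matrix with $r$ columns, not necessarily distinct, whose rational row space contains $(1,\dots,1)$. The *codimension* is the rank $c$ of $L=\ker_{\mathbb Z}A$.

We consider polynomial rings $S$ whose variables are divided into $r$ nonempty blocks. A variable in block $i$ has *block degree* $e_i\in\mathbb N^r$, and $S_u$ is the component of block degree $u$. A nonzero $f\in S_u$ is called *pure*. We write $\deg f=u$ and call $Au$ its $A$-degree. The word "degree" alone means the total degree $|u|$.

All ideals are proper and homogeneous for the $A$-degree. We write $I^0$ for the ideal generated by the pure elements of $I$. If $c=0$, then $I^0=I$.

Take ideals $I_l\subset S^l$ for $l=1,\dots,n$. The ring $K[z]$ has a variable $z^i_{j_1\dots j_n}$ in block $i$ for each choice of one block-$i$ variable from every $S^l$. Let $\phi:K[z]\to S^1\otimes\dots\otimes S^n$ send it to the product of the chosen variables. The *toric fiber product* is
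$$I_1\times_A\dots\times_A I_n=\phi^{-1}(I_1+\dots+I_n).$$

The image of $\phi$ is $Q=\bigoplus_uQ_u$, where $Q_u=\bigotimes_lS^l_u$. A *lift* of an element of $Q$ is obtained by replacing each of its monomials by a monomial preimage. The following polynomials lie in the toric fiber product.

* **Quad** consists of the nonzero binomials $z^i_az^i_b-z^i_{a\wedge b}z^i_{a\vee b}$, where $\wedge,\vee$ are the coordinatewise minimum and maximum. They form a Gröbner basis of $\ker\phi$ for a suitable term order $\prec'$ [Hib], which we fix.
* **Lift**$(F_l)$, for a set $F_l\subset I_l$ of pure polynomials, consists of all lifts of products $f\prod_{l'\ne l}m_{l'}$. Here $f\in F_l$, and the $m_{l'}\in S^{l'}$ are monomials of block degree $\deg f$.
* **Glue**$(d,e)$ consists of all lifts of $\prod_l m_la_l-\prod_l m_la'_l$, where:
  * $a_l,a'_l\in S^l$ are pure of degree at most $d$, and $a_l-a'_l\in I_l$;
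  * $\deg a'_l-\deg a_l$ is a nonzero vector independent of $l$;
  * the $m_l\in S^l$ are monomials, $w=\deg(m_la_l)$ is independent of $l$, and $|w|\le e$.

### 1.2 Previous results

Sullivant [Su] proved that for $c=0$, Quad and the lifts of generating sets (respectively Gröbner bases) form a generating set (respectively Gröbner basis). For $c>0$, the best results I know are the following.

* Engström, Kahle and Sullivant [EKS] introduced $I^0$ and gluing. They obtain generators for toric ideals whose Markov bases have a "compatible projection property".
* Rauh and Sullivant [RS] construct Markov and Gröbner bases for toric factors when an auxiliary semigroup is normal, or its holes are well understood. They call the non-normal case the main open problem of their method.
* Draisma and Oosterhof [DO] proved a conjecture from [RS]: products of factors from a fixed finite list of Hadamard-stable ideals are generated in bounded degree. Such ideals are binomial. The proof is by Noetherianity and gives no explicit bound.

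### 1.3 New results

Let $R=S/I$, and let $R_u$ be the image of $S_u$. Write $f\sim g$ if $f$ and $g$ span the same subspace of $R$. This equivalence relation is compatible with multiplication. Throughout, $\Delta$ is a positive integer.

A pair $(f,g)$ *splits with width $\Delta$* if there are factorizations $f=f_0\cdots f_k$ and $g=g_0\cdots g_k$ such that:

* $f_j$ and $g_j$ are pure, have the same $A$-degree, and have degree at most $\Delta$;
* $f_T\sim g_T$ for every $T\subseteq\{0,\dots,k\}$ containing $0$, where $f_T=\prod_{j\in T}f_j$.

In particular $f_0\sim g_0$, and hence
$$f_0f_T\sim g_0f_T\sim f_0g_T\sim g_0g_T\qquad\text{for } T\subseteq\{1,\dots,k\}.\tag{1}$$

**Definition.** The ideal $I$ is *$\Delta$-tame* if:

* **(T1)** $R$ has a basis such that each $R_u$ is spanned by a subset of it.
* **(T2)** Each $R_u\cap R_{u'}$ is spanned by classes of polynomials $f\in S_u$ for which some pair $(f,g)$ with $g\in S_{u'}$ splits with width $\Delta$.

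Given a term order, call a monomial *standard* if it is not in $\operatorname{in}(I^0)$. The ideal is *monomially $\Delta$-tame* if:

* **(M1)** The distinct lines in $R$ spanned by standard monomials are linearly independent.
* **(M2)** Every pair of standard monomials $m\sim m'$ splits with width $\Delta$.

The standard monomials in $S_u$ map to a basis of $R_u$, so monomially tame ideals are tame.

**Proposition 1.** *Statements (a)–(c) hold for every term order.*

*(a) If $I=I^0$, then $I$ is monomially $1$-tame. This covers every ideal when $c=0$.*

*(b) A toric ideal whose Graver basis has degree at most $\Delta$ is monomially $\Delta$-tame.*

*(c) Every binomial ideal is monomially $\Delta$-tame for some $\Delta$.*

*(d) Let $H=H^0$, and let $h_1,\dots,h_m$ be pure polynomials forming a regular sequence on $S/H$. Let $\mathfrak b\subset K[t_1,\dots,t_m]$ be a binomial ideal, homogeneous when $t_i$ has degree $A\deg h_i$. Then $H+\mathfrak b(h_1,\dots,h_m)S$ is $\Delta$-tame for some $\Delta$.*

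Put $D_n(0,\Delta)=0$. For $c\ge1$, put
$$D_n(c,\Delta)=(15c)^c\,\Delta^{c^2+2}\,\min\{\Delta^{cn},\ \operatorname{lcm}(1,2,\dots,\Delta^c)\}.$$
For every $n$ this is at most
$$D(c,\Delta)=(15c)^c\,\Delta^{c^2+2}\operatorname{lcm}(1,2,\dots,\Delta^c).$$

**Theorem A.** *Let $A$ be arbitrary, and let $I_1,\dots,I_n$ be $\Delta$-tame. Put $I=I_1\times_A\dots\times_AI_n$ and $d=D_n(c,\Delta)$.*

1. *If $F_l$ is a pure generating set of $I_l^0$, then $I$ is generated by*
$$\mathrm{Quad}\ \cup\ \bigcup_l\mathrm{Lift}(F_l)\ \cup\ \mathrm{Glue}(d,\min(n,r)\,d).$$
2. *Let $\prec$ be any term order on $\bigotimes_lS^l$. Suppose that, for its restrictions, each $I_l$ is monomially $\Delta$-tame and $F_l$ is a pure Gröbner basis of $I_l^0$. Order the monomials of $K[z]$ by their $\phi$-images, breaking ties by $\prec'$. Then $I$ has the Gröbner basis*
$$\mathrm{Quad}\ \cup\ \bigcup_l\mathrm{Lift}(F_l)\ \cup\ \mathrm{Glue}(d,nd).$$
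3. *The product $I$ is $D_n(r+c,\Delta)$-tame.*

For $c=0$ the tameness hypotheses are automatic and Glue is empty, so parts 1 and 2 reduce to Sullivant's theorem. (Our lifts agree with his modulo Quad.) For toric ideals, no normality or compatibility assumption is needed.

Part 1 also makes the Draisma–Oosterhof theorem explicit for homogeneous ideals, and extends it to non-binomial ideals and to infinite lists of factors with bounded parameters. For fixed $n$ and $c$, the bound is polynomial in $\Delta$.

For $c>0$, some hypothesis is necessary: Example 3 shows that part 1 fails without (T1). The growth of the uniform bound is also necessary.

**Theorem B.** *Let $c\geq1$, and let $A=(1,\dots,1)$ have $c+1$ columns. Consider products of any number of toric ideals with $I_l^0=0$ and Graver degree at most $\Delta$. The largest degree $E(c,\Delta)$ of a minimal generator of such a product satisfies*
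$$1\le \frac{E(c,\Delta)}{\operatorname{lcm}(1,\dots,\Delta^c)}\le(c+1)(15c)^c\Delta^{c^2+2}.$$
*In particular, $\log E(c,\Delta)=(1+o(1))\Delta^c$ for fixed $c$ as $\Delta\to\infty$.*

Part 3 of Theorem A allows products to be nested. Recall that a *hierarchical model* is a simplicial complex with a finite state set at each vertex. Its toric ideal is spanned by the binomials whose two exponent tables have equal margins on every face. The complex has *tree-depth* at most $h$ if there is a rooted forest on its vertices, with at most $h$ levels, in which any two vertices of a common face are ancestor and descendant.

**Theorem C.** *Put $\rho=q^h$, $\Delta_0=\rho^2\rho!$ and $\Delta_{j+1}=\rho D(2\rho,\Delta_j)$. The ideal of a hierarchical model with tree-depth at most $h$ and at most $q$ states per vertex is generated in degree at most $\Delta_{h+1}$.*

The corresponding result of [DO] treats the special case where deleting a bounded number of vertices leaves components of bounded size.

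Tree-depth cannot be replaced by treewidth. The *Markov width* $\mu(G)$ of a graph is the largest degree of a minimal generator for the binary model whose facets are the edges of $G$ [DS].

**Theorem D.** *For every $n\ge1$ there is a planar graph $G_n$ of treewidth $3$, with $4n+2$ vertices, such that $\mu(G_n)\ge2^{n+1}$. Its ideal is built from copies of a single toric ideal by a chain of codimension-one products.*

Král', Norine and Pangrác [KNP] proved that $\mu\le4$ in treewidth at most $2$, so treewidth $3$ is optimal. Their lower bound for complete graphs on $N$ vertices is $N^{2-\varepsilon}$. Theorem D rules out both a bound in terms of treewidth and a bound for planar graphs. As I recall, these were conjectured in [DS] and [EKS] respectively.

## 2. Proof of Proposition 1

**(a)** The standard monomials form a basis of $R$. A pair $(m,m)$ splits into $(f_0,g_0)=(1,1)$ and pairs $(x,x)$ of variables.

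**(b)** Distinct classes of monomials are linearly independent, which gives (M1). Also, $m\sim m'$ means $m-m'\in I$. The difference of the exponent vectors is then a sign-compatible sum of Graver basis elements [St]. Use the corresponding pairs of monomials, the pairs $(x,x)$ for the variable factors of $\gcd(m,m')$, and $(f_0,g_0)=(1,1)$.

**(c)** The normal form of a monomial modulo a binomial ideal is a scalar multiple of a monomial [ESt, Proposition 1.1]. This gives (M1).

On exponent vectors, $\sim$ is a congruence on $\mathbb N^s$, where $s$ is the number of variables. Eilenberg and Schützenberger [ESc] (see also [Hir]) proved that every such congruence is a finite union of sets
$$b+\mathbb Np_1+\dots+\mathbb Np_k\subseteq\mathbb N^s\times\mathbb N^s.$$
Let $\Delta$ bound the degrees of both components of all the $b$ and $p_i$.

Suppose $m\sim m'$ are monomials that are nonzero in $R$. Write their exponent pair as some $b$ plus a sum of the corresponding $p_i$, with repetitions. Let $(f_0,g_0)$ correspond to $b$, and let the other $(f_j,g_j)$ correspond to the other summands. Every subsum containing $b$ lies in the congruence. The elements $f_0\sim g_0$ and $f_0f_j\sim g_0g_j$ are nonzero in $R$, so $f_j$ and $g_j$ have the same $A$-degree. Thus $(m,m')$ splits.

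**(d)** The ring $S/H$ is a free module over the polynomial ring $K[h_1,\dots,h_m]$, with a basis $\mathcal E$ of monomials. Hence
$$R=\bigoplus_{e\in\mathcal E}e\cdot K[t]/\mathfrak b.$$
As in (c), the distinct lines spanned by the nonzero classes of the $eh^\alpha$ are independent. The space $R_u$ is spanned by the $eh^\alpha$ of block degree $u$. This gives (T1).

A line common to $R_u$ and $R_{u'}$ comes from a pair $(eh^\alpha,eh^\beta)$ with $t^\alpha\sim t^\beta$ modulo $\mathfrak b$. Split $(t^\alpha,t^\beta)$ as in (c), substitute $h$ for $t$, and append pairs $(x,x)$ for the factors of $e$. This gives (T2). ∎

## 3. Simultaneous partitions

The next lemma is a variant of a lemma of Klein [Kl] on two-stage stochastic integer programs, which was sharpened in [CEPVW]. The method of basic solutions and intersected cones is theirs. We need a full partition, a marked element and a precise constant, so we give a complete proof.

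**Lemma 2.** *Let $M\subseteq\mathbb Z^s$ be a lattice of rank $c\ge1$. For $l=1,\dots,n$, let $(v^l_j)_{j=0}^{k_l}$ be a family in $M$. Assume that in each vector the positive entries sum to at most $\Delta$ and the negative entries sum to at least $-\Delta$. Assume also that all $n$ families have the same sum.*

*Then there are vectors $v_0,\dots,v_\tau$ and partitions*
$$\{0,\dots,k_l\}=T^l_0\sqcup\dots\sqcup T^l_\tau\sqcup Z^l,\qquad 0\in T^l_0,$$
*such that for all $l$ and $t$,*
$$\sum_{j\in T^l_t}v^l_j=v_t,\qquad\sum_{j\in Z^l}v^l_j=0,\qquad|T^l_t\cup\{0\}|\le D_n(c,\Delta)/\Delta.$$

*Proof.* Some projection onto $c$ coordinates is injective on $M$, and it preserves the hypotheses. So we may work in $\mathbb Z^c$. Let $G\subset\mathbb Z^c$ be the set of all vectors satisfying the two bounds. Put
$$\gamma=(3\Delta)^c\ge|G|,\qquad W=(c-1)!\,\Delta^{(c-1)^2},\qquad\Lambda=\min\{\Delta^{cn},\operatorname{lcm}(1,\dots,\Delta^c)\}.$$

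Each element of $G$ is a sum of at most $\Delta$ vectors of the form $\pm e_i$ or $e_i-e_j$. Matrices with such columns are totally unimodular. By multilinearity, every $k\times k$ minor of a matrix with columns in $G$ has absolute value at most $\Delta^k$.

Consider the polyhedron
$$\Pi(v)=\Big\{x\in\mathbb R^G_{\ge0}:\sum_gx_gg=v\Big\}.$$
By the theorems of Minkowski–Weyl and Carathéodory, each of its points is a convex combination of at most $\gamma$ vertices, plus a nonnegative combination of at most $\gamma$ extreme rays of $\Pi(0)$.

Each vertex is $B^{-1}v$, extended by zeros, for some basis $B\subseteq G$ of $\mathbb R^c$. Cramer's rule gives
$$\|B^{-1}v\|_1\le c^2\Delta^{c-1}\|v\|_\infty.\tag{2}$$
Each extreme ray of $\Pi(0)$ is a minimal linear dependence, so it has an integer generator of $\ell_1$-norm at most $(c+1)\Delta^c$.

*Step 1: the common sum $v$ satisfies $\|v\|_\infty>c\gamma\Lambda W$.* Let $x_l\in\Pi(v)$ be the multiplicity vector of the $l$-th family. Some vertex has weight at least $1/\gamma$ in the decomposition of $x_l$. So there is a basis $B_l\subseteq G$ with
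$$0\le B_l^{-1}v\le\gamma x_l.$$

The pointed cone $C=\{w:B_l^{-1}w\ge0\text{ for all }l\}$ contains $v$. Using adjugate matrices, it is defined by integer inequalities with coefficients of absolute value at most $\Delta^{c-1}$. Hence its extreme rays have integer generators of sup-norm at most $W$.

Write $v$ as a nonnegative combination of at most $c$ of these generators. One of them, say $w$, has coefficient $\lambda>\gamma\Lambda$. Let $\Lambda'=\operatorname{lcm}_l|\det B_l|$, so that $\Lambda'\le\Lambda$. Then $y_l=B_l^{-1}(\Lambda'w)$ is a nonzero, nonnegative integer vector. Since $v-\lambda w\in C$,
$$y_l\le\frac{\Lambda'}{\lambda}B_l^{-1}v\le\frac{\gamma\Lambda'}{\lambda}\,x_l,\qquad\text{and}\qquad\frac{\gamma\Lambda'}{\lambda}<1.$$

So $y_l$ is the multiplicity vector of a subfamily that leaves behind at least one copy of each vector present. We can therefore choose this subfamily to avoid the index $0$. Its sum is $\Lambda'w$ for every $l$. By (2), it has at most $c^2\Delta^{c-1}\Lambda W$ members.

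Remove these subfamilies as new parts $T^l_t$ with $t\ge1$, and repeat. The families shrink, so we eventually reach the next case.

*Step 2: the common sum satisfies $\|v\|_\infty\le c\gamma\Lambda W$.* Let $Z^l$ be a maximal set of remaining nonzero indices whose vectors sum to zero. Let $T^l_0$ consist of all other remaining indices.

The multiplicity vector $x$ of $T^l_0\setminus\{0\}$ lies in $\Pi(v-v^l_0)$. By maximality, it dominates no nonzero integer point of $\Pi(0)$. So every integer ray generator has coefficient less than $1$ in the decomposition of $x$. Therefore
$$\begin{aligned}|T^l_0|&\le1+c^2\Delta^{c-1}(c\gamma\Lambda W+\Delta)+\gamma(c+1)\Delta^c\\&\le5c^3\gamma\Lambda W\Delta^c\ \le\ (15c)^c\Delta^{c^2+1}\Lambda.\end{aligned}$$
The last inequality uses $c!\le c^{c-1}$ and $5c\le5^c$. The same bound covers each part from Step 1 with one index added. ∎

## 4. Proof of Theorem A

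Put $R^l=S^l/I_l$. The ring $P=K[z]/I$ is the image of $Q$ in $\bigotimes_lR^l$, and $P_u=\bigotimes_lR^l_u$.

Take the tensor product of the bases from (T1). Each $P_u$ is spanned by a subset of it. So $I$ satisfies (T1), and
$$P_u\cap P_{u'}=\bigotimes_l\,(R^l_u\cap R^l_{u'}).$$
By (T2), this space is spanned by nonzero elements
$$p=\overline{f^1}\otimes\dots\otimes\overline{f^n},\tag{3}$$
where each $(f^l,g^l)\in S^l_u\times S^l_{u'}$ has a splitting $(f^l_j,g^l_j)_j$ of width $\Delta$.

### Part 1

The kernel of $Q_u\to P_u$ is
$$\sum_l\ (I^0_l)_u\otimes\bigotimes_{l'\ne l}S^{l'}_u.$$
A monomial of block degree $u$ has a divisor of every block degree $w\le u$. So this kernel lies in the ideal of $Q$ generated by the images of the lifts. Consequently, the quotient of $K[z]$ by Quad and all $\mathrm{Lift}(F_l)$ is the external direct sum
$$\widetilde P=\bigoplus_uP_u.$$

For $p\in P_u$, write $[p]_u$ for its copy in the summand $u$. By (T1), the kernel of $\widetilde P\to P$ is spanned by the differences $[p]_u-[p]_{u'}$ with $p\in P_u\cap P_{u'}$. We may take $p$ as in (3). We must show that these differences lie in the ideal generated by Glue. If $c=0$, then $u=u'$ and there is nothing to prove.

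For $c\ge1$, apply Lemma 2 to the vectors $\deg g^l_j-\deg f^l_j\in L$. Each family has sum $u'-u$.

Put $h^l_{-1}=f^l$ and $u_{-1}=u$. For $t\geq 0$, obtain $h^l_t$ from $f^l$ by replacing $f^l_j$ with $g^l_j$ for all $j\in T^l_0\cup\dots\cup T^l_t$. Then $h^l_t\sim f^l$, and
$$\deg h^l_t=u_t:=u+v_0+\dots+v_t$$
is independent of $l$. Since $Z^l$ has sum zero, $u_\tau=u'$. So it suffices to treat each difference $[p]_{u_{t-1}}-[p]_{u_t}$ with $v_t\ne0$.

Fix such a $t$, abbreviate $T=T^l_t$, and set
$$(a_l,a'_l)=\begin{cases}(f^l_T,\ g^l_T)&\text{if }t=0,\\ (g^l_0f^l_T,\ g^l_0g^l_T)&\text{if }t\ge1.\end{cases}$$
These polynomials have degree at most $d$, and $\deg a'_l-\deg a_l=v_t$. There is a pure $b_l$ with $h^l_{t-1}=a_lb_l$ and $h^l_t=a'_lb_l$. By (1), $a_l-\lambda_la'_l\in I_l$ for some $\lambda_l\in K^*$.

Let $w$ be the coordinatewise maximum of the vectors $\deg a_l$. Then $w\le u_{t-1}$ and $|w|\le\min(n,r)d$. Every monomial of $b_l$ is the product of one of block degree $w-\deg a_l$ and one of block degree $u_{t-1}-w$. Expanding the $b_l$, we see that
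$$\prod_la_lb_l-\prod_l\lambda_la'_lb_l$$
is a $Q$-linear combination of images of elements of $\mathrm{Glue}(d,\min(n,r)d)$. Its class in $\widetilde P$ is a nonzero multiple of $[p]_{u_{t-1}}-[p]_{u_t}$. This proves part 1.

### Part 2

We will use the following observation.

$(*)$ If $a\sim a'$ are monomials of $S^l$ with the same block degree, and $a$ is standard, then $a\preceq a'$.

Indeed, $a-\lambda a'\in I_l^0$ for some $\lambda\in K^*$, so $a\succ a'$ would put $a$ in $\operatorname{in}(I_l^0)$.

Let $0\ne H\in I$ have leading monomial $\mu$, and write $\phi(\mu)=m_1\cdots m_n$ with $m_l\in S^l$. We must find an element of the stated set whose leading monomial divides $\mu$.

We may assume that no element of Quad does this. Then $\mu$ is the smallest monomial in its $\phi$-fiber. No other monomial of $H$ lies in that fiber, so $m_1\cdots m_n$ is the leading monomial of $\phi(H)$.

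Suppose first that $\operatorname{in}(f)$ divides $m_l$ for some $f\in F_l$. Choose a divisor $\nu$ of $\mu$ such that the $l$-th component of $\phi(\nu)$ is $\operatorname{in}(f)$. Then $\nu$ is the leading monomial of an element of $\mathrm{Lift}(F_l)$.

So assume that all $m_l$ are standard. Reduce the other terms of $\phi(H)$ modulo the $F_l$. Since the $F_l$ are pure, the reduction stays inside $Q$. We obtain a linear relation in $\bigotimes_lR^l$ among products of standard monomials, with leading monomial $m_1\cdots m_n$. By (M1), it contains another monomial
$$m'_1\cdots m'_n\prec m_1\cdots m_n$$
of $Q$, with every $m'_l$ standard and $m'_l\sim m_l$. If $c=0$, this contradicts $(*)$. So $c\ge1$.

Split each $(m_l,m'_l)$ using (M2). After rescaling, the factors $f^l_j,g^l_j$ are monomials. Apply Lemma 2 to the vectors $\deg g^l_j-\deg f^l_j$.

Divisors of standard monomials are standard. By (1), we may apply $(*)$ to $f^l_0f^l_{Z^l}\sim f^l_0g^l_{Z^l}$, which gives $f^l_{Z^l}\preceq g^l_{Z^l}$. Hence some $t$ satisfies
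$$\prod_lf^l_{T^l_t}\succ\prod_lg^l_{T^l_t}.$$

With $T=T^l_t$, put $(a_l,a'_l)=(f^l_T,g^l_T)$ if $t=0$, and $(a_l,a'_l)=(f^l_0f^l_T,f^l_0g^l_T)$ otherwise. Then $a_l$ divides $m_l$ and has degree at most $d$, and $a_l-\lambda_la'_l\in I_l$ for some $\lambda_l\in K^*$. Also $\prod a_l\succ\prod a'_l$, which forces $v_t\ne0$ by $(*)$.

For each $l$, choose a divisor of $\mu$ whose image has $l$-th component $a_l$. Let $\nu$ be the least common multiple of these $n$ divisors. It divides $\mu$ and has degree at most $nd$. We have $\phi(\nu)=\prod_lb_la_l$ for monomials $b_l$. Thus $\nu$ is the leading monomial of a lift of
$$\prod_lb_la_l-\prod_lb_l\lambda_la'_l,$$
and this lift belongs to $\mathrm{Glue}(d,nd)$. This proves part 2. Only finitely many glued elements, all of them binomials, are used.

### Part 3

We have already checked (T1). For (T2), take $p$ as in (3). Apply Lemma 2 to the vectors $(\deg f^l_j,-\deg g^l_j)$. They lie in the lattice $\{(w,-w'):Aw=Aw'\}$, which has rank $r+c$. Each family has sum $(u,-u')$.

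A zero-sum part $Z^l$ now consists of pairs of nonzero constants, so we may merge it into $T^l_0$. For each $t$, the products
$$\prod_lf^l_{T^l_t}\qquad\text{and}\qquad\prod_lg^l_{T^l_t}$$
lie in $Q$. Choose lifts $\hat f_t,\hat g_t$ of them. These are pure, have the same $A$-degree, and have degree at most $D_n(r+c,\Delta)$.

For every $T\subseteq\{0,\dots,\tau\}$ containing $0$, we have $\hat f_T\sim\hat g_T$ in $P$, because the corresponding relation holds in every tensor factor. So $(\prod_t\hat f_t,\prod_t\hat g_t)$ splits with the required width, and its first entry represents $p$. ∎

## 5. Sharpness

**Proof of Theorem B.** The upper bound follows from Theorem A(1) and Proposition 1(b). The asymptotic statement follows from the two bounds and the prime number theorem. The lower bound is analogous to Klein's lower bound for Graver elements [Kl].

Number the blocks $0,\dots,c$, and identify $L$ with $\mathbb Z^c$ by deleting coordinate $0$. For $1\le m\le\Delta^c$, write
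$$\Delta^c-m=\sum_{i=1}^cb_i\Delta^{c-i},\qquad0\le b_i<\Delta.$$
With the convention $e_{c+1}=0$, let $L_m$ be the lattice generated by
$$g_i=\Delta e_i-e_{i+1}-b_ie_1\qquad(1\le i\le c).$$
The relations $g_1,\dots,g_{c-1}$ eliminate $e_2,\dots,e_c$ in turn, after which $g_c$ becomes $me_1$. So $\mathbb Z^c/L_m$ is cyclic of order $m$, generated by $e_1$. In particular, the $g_i$ are linearly independent.

Viewed in $L$, each $g_i$ has positive and negative parts $g_i^\pm$ with $|g_i^+|=|g_i^-|\le\Delta$. For each $i$, take the difference of two squarefree monomials of block degrees $g_i^+$ and $g_i^-$. Use disjoint sets of variables for all $2c$ monomials, and add one unused variable to each block.

These $c$ binomials generate a toric ideal $I_m$ and form its Graver basis. Independence of the $g_i$ gives $I_m^0=0$. Define $I_0$ in the same way from the single vector $e_1$, and put $L_0=\mathbb Ze_1$.

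Call $\deg a-\deg a'$ the *shift* of a difference of monomials $a-a'$. The shifts occurring in $I_m$ form the lattice $L_m$. The product $I$ of $I_0,\dots,I_{\Delta^c}$ is toric, and its shifts form the lattice
$$\bigcap_mL_m=\mathbb Z\,\Lambda e_1,\qquad\Lambda=\operatorname{lcm}(1,\dots,\Delta^c).$$
Indeed, a binomial of $I$ has a component in each $I_m$ with the same shift. Conversely, binomials with a common shift can be glued.

So every binomial of $I$ of degree less than $\Lambda$ is pure. But $I$ contains a binomial of nonzero shift and no monomial, so $I\ne I^0$. Hence $I$ needs a generator of degree at least $\Lambda$. ∎

**Example 3.** Over $\mathbb Q$, take blocks $\{x\},\{y\}$, the matrix $A=(1\ 1)$, and $I=\langle(x-y)(x-2y)\rangle$. Then $R$ embeds in $\mathbb Q[t]\times\mathbb Q[t]$ by $x\mapsto(t,2t)$ and $y\mapsto(t,t)$.

We have $I^0=0$, and $R_u\cap R_{u'}=0$ for $u\ne u'$. So (T2) holds with $\Delta=1$. However, the $n$-fold product of $I$ is the principal ideal generated by
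$$\prod_{k=0}^n(X-2^kY),$$
where $X,Y$ are the two variables of $K[z]$. Its degree is unbounded, so (T1) cannot be dropped.

## 6. Proof of Theorem C

All gradings in this section use $A=(1,\dots,1)$. We need two facts.

First, merging blocks preserves $\Delta$-tameness. Each new space $R_u$ is a sum of old ones, so (T1) persists. By (T1), an intersection of two new spaces is a sum of intersections of old ones. So (T2) persists too.

Second, the toric ideal of a $0/1$ matrix with at most $\rho$ columns has Graver degree at most $\Delta_0$. Indeed, a Graver element is a sign-compatible combination of at most $\rho$ circuits with coefficients at most $1$ [St, Chapter 4]. The entries of a circuit are at most $\rho!$ in absolute value, by Cramer's rule.

Turn the forest into a tree by adding a new root with one state. For a vertex $w$, let $U(w)$ be its set of proper ancestors, and let $V(w)$ consist of $w$ and its descendants.

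Let $I_w$ be the toric ideal with one variable for each state of $U(w)\cup V(w)$, defined by the total count and the margins of all faces meeting $V(w)$. Its blocks are indexed by the states of $U(w)$.

**Claim.** If the subtree at $w$ has at most $j$ levels, then $I_w$ is $\Delta_j$-tame and $I_w^0$ is generated in degree at most $\Delta_j$.

We use induction on $j\ge1$. Let $J_w$ be the toric ideal on the states of $U(w)\cup\{w\}$, defined by the total count and the faces whose deepest vertex is $w$. Define $J_w^+$ by also fixing the margin on $U(w)$.

Put each variable of these two ideals in its own block. They contain no monomials, so they contain no pure elements. They are $\Delta_0$-tame by the second fact.

A face meeting $V(w)$ either has deepest vertex $w$ or meets $V(w')$ for a child $w'$ of $w$. If the children are $w_1,\dots,w_s$, with $s=0$ for a leaf, then
$$I_w=J_w\times_AI_{w_1}\times_A\dots\times_AI_{w_s},\qquad I_w^0=J^+_w\times_AI_{w_1}\times_A\dots\times_AI_{w_s}.$$
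These products use the $r\le\rho$ blocks given by the states of $U(w)\cup\{w\}$, so $r+c\le2\rho$. By induction, all factors are $\Delta_{j-1}$-tame, and each $I_{w_i}^0$ is generated in degree at most $\Delta_{j-1}$.

By Theorem A(1), $I_w^0$ is generated in degree at most
$$\max\{2,\ \Delta_{j-1},\ \rho D(2\rho,\Delta_{j-1})\}=\Delta_j.$$
By Theorem A(3), followed by merging blocks, $I_w$ is $\Delta_j$-tame. This proves the claim.

At the root there is only one block, so $I_w^0=I_w$ is the ideal of the whole model. The tree has at most $h+1$ levels. ∎

## 7. Proof of Theorem D

**The graph.** The vertices are $x_i,y_i$ for $0\le i\le n$, and $p_i,w_i$ for $1\le i\le n$. For each $i=1,\dots,n$, take:

* a triangle on $\{x_{i-1},x_i,p_i\}$;
* a complete graph on $\{y_{i-1},y_i,p_i,w_i\}$;
* the edge $x_iy_{i-1}$.

Consecutive pieces meet in the nonadjacent pair $\{x_i,y_i\}$. Attaching a piece is therefore a toric fiber product whose blocks are the four states of that pair. The matrix $A$ records the two one-way margins, so the codimension is one.

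To check planarity and treewidth, temporarily add all edges $x_iy_i$. The $i$-th piece then arises from the complete graph on $\{x_{i-1},y_{i-1},p_i,x_i\}$ in two steps. Insert $y_i$ into the face $y_{i-1}p_ix_i$, and then insert $w_i$ into the face $y_{i-1}p_iy_i$. So each piece is a planar $3$-tree.

Gluing two graphs along an edge preserves planarity and treewidth at most $3$. Since $G_n$ contains $K_4$, it is planar of treewidth exactly $3$.

**Moves.** Regard the vertices as $0/1$ variables. Call a function *local* if it is a sum of functions that each depend only on the two ends of one edge. A *move* is an integer-valued function $b$ on states with zero edge margins. Equivalently,
$$\langle b,f\rangle:=\sum_\omega b(\omega)f(\omega)=0\quad\text{for all local }f.$$
Its degree is $\|b\|_1/2$. By [DiS], the moves of any binomial generating set connect any two nonnegative integer tables with equal margins, through nonnegative tables.

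**A face of the model.** Let $\Omega$ be the set of states satisfying
$$x_{i-1}=x_ip_i,\qquad p_i+y_{i-1}=y_i+2w_i\qquad(1\le i\le n).$$
The second equation says that $w_i=p_iy_{i-1}$ and $y_i\equiv p_i+y_{i-1}\pmod2$. The function
$$\Phi=\sum_{i=1}^n\Big[\big(x_ip_i-2x_{i-1}x_i-2x_{i-1}p_i+3x_{i-1}\big)+\big(p_i+y_{i-1}-y_i-2w_i\big)^2\Big]$$
is local and nonnegative, and it vanishes exactly on $\Omega$. So a nonnegative table with the same margins as a table supported on $\Omega$ is itself supported on $\Omega$.

**Doubling.** On $\Omega$ we have
$$x_iy_i=x_i(p_i+y_{i-1}-2p_iy_{i-1})=x_{i-1}+x_iy_{i-1}-2x_{i-1}y_{i-1}.$$
The first two terms on the right are local. Hence every move $b$ supported on $\Omega$ satisfies
$$\langle b,x_ny_n\rangle=(-2)^n\langle b,x_0y_0\rangle.\tag{4}$$

**A move for which (4) is nonzero.** The set $\Omega$ is freely parametrized by $x_n,y_0,p_1,\dots,p_n$, with
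$$x_i=x_np_{i+1}\cdots p_n,\qquad y_i\equiv y_0+p_1+\dots+p_i\pmod 2.$$
Define $\zeta=(-1)^{x_n+y_0+p_1+\dots+p_n}$ on $\Omega$, and $\zeta=0$ elsewhere. It is orthogonal to every function that, on $\Omega$, is independent of one of the free parameters.

The triangle variables $x_{i-1},x_i,p_i$ are independent of $y_0$. The variables $y_{i-1},y_i,p_i,w_i$ are independent of $x_n$. The pair $(x_i,y_{i-1})$ is independent of $p_i$. So $\zeta$ is a move. Moreover, $x_0y_0$ is the product of all the free parameters, so $\langle\zeta,x_0y_0\rangle=\pm1$.

**Conclusion.** Take any binomial generating set, and connect the positive and negative parts of $\zeta$ by its moves. All tables on this path are supported on $\Omega$. Some step $b$ has $\langle b,x_0y_0\rangle\ne0$, so $|\langle b,x_ny_n\rangle|\ge2^n$ by (4).

The $(x_n,y_n)$-margin of $b$ is a $2\times2$ table with zero row and column sums. All four of its entries therefore have absolute value at least $2^n$. Thus $b$ has degree at least $2^{n+1}$. ∎

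## References

* **[CEPVW]** J. Cslovjecsek, F. Eisenbrand, M. Pilipczuk, M. Venzin, R. Weismantel, *Efficient sequential and parallel algorithms for multistage stochastic integer programming using proximity*, arXiv:2012.11742.
* **[DS]** M. Develin, S. Sullivant, *Markov bases of binary graph models*, Ann. Comb. 7 (2003); arXiv:math/0308280.
* **[DiS]** P. Diaconis, B. Sturmfels, *Algebraic algorithms for sampling from conditional distributions*, Ann. Statist. 26 (1998).
* **[DO]** J. Draisma, F. Oosterhof, *Markov random fields and iterated toric fibre products*, Adv. Appl. Math. 97 (2018); arXiv:1612.06737.
* **[ESc]** S. Eilenberg, M.-P. Schützenberger, *Rational sets in commutative monoids*, J. Algebra 13 (1969).
* **[ESt]** D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996).
* **[EKS]** A. Engström, T. Kahle, S. Sullivant, *Multigraded commutative algebra of graph decompositions*, J. Algebraic Combin. 39 (2014); arXiv:1102.2601.
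* **[Hib]** T. Hibi, *Distributive lattices, affine semigroup rings and algebras with straightening laws*, Adv. Stud. Pure Math. 11 (1987).
* **[Hir]** Y. Hirshfeld, *Congruences in commutative semigroups*, LFCS report ECS-LFCS-94-291 (1994).
* **[Kl]** K.-M. Klein, *About the complexity of two-stage stochastic IPs*, arXiv:1901.01135.
* **[KNP]** D. Král', S. Norine, O. Pangrác, *Markov bases of binary graph models of $K_4$-minor free graphs*, J. Combin. Theory Ser. A 117 (2010); arXiv:0810.1979.
* **[RS]** J. Rauh, S. Sullivant, *Lifting Markov bases and higher codimension toric fiber products*, J. Symbolic Comput. 74 (2016); arXiv:1404.6392.
* **[St]** B. Sturmfels, *Gröbner Bases and Convex Polytopes*, AMS, 1996.
* **[Su]** S. Sullivant, *Toric fiber products*, J. Algebra 316 (2007); arXiv:math/0602052.
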